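# Exact Dicke-state dynamics and counting statistics of a Rydberg gas with random pair interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of excitations in a laser-driven Rydberg gas can have sub-Poissonian fluctuations on resonance and super-Poissonian fluctuations off resonance. For coherent driving with many excitations, both effects have mainly been treated numerically or with uncontrolled approximations. Here we solve the problem for a gas with independent pair couplings, each either blockading or Lorentzian, the latter being the dipole-dipole pair distribution. We prove that the averaged unitary dynamics reduces to a master equation on Dicke states, with an explicit error bound that is independent of the interaction strength. For many excitations we obtain the Mandel parameter $Q$ at any pulse duration and detuning. With dipolar couplings, $Q$ tends to exactly $-2/3$ for long pulses and has arbitrarily high peaks on both sides of resonance. With perfect blockade, the resonant $Q$ approaches $-1$ exponentially in the excitation density.

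---

Interactions between Rydberg atoms correlate their laser excitation over several micrometres [1]. These correlations appear in the fluctuations of the excitation number $N$, measured by the Mandel parameter $Q=\mathrm{Var}\,N/\langle N\rangle-1$. Viteau *et al.* [2] found $Q$ close to $-1$ on resonance and positive on either side of it. Later experiments traced positive values to facilitated excitation [3–5].

The theory of Ref. [2] couples the symmetric Dicke states [6] to a bath of non-symmetric ones. It evaluates the bath memory for two excitations, replaces the bath by one level for each $N$, and drives that level perturbatively. Its numerical solution gives a resonant limit near $-0.7$ and two symmetric peaks, with no estimate of the error. Other approaches are also largely numerical [7–9]. Analytical results exist at low order in the Rabi frequency [10] and for equilibrium or blocked configurations in one dimension [11]. The closest solved model is that of Sanders, Jonckheere and Kokkelmans [12], in which each pair is blockaded independently. It gives $Q$ at jamming for classical dynamics, without coherence or detuning. A recent first-principles reduction of the non-symmetric bath is restricted to two excitations [13].

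In this Letter we keep the independence assumption of Ref. [12], add a broad distribution of finite couplings, and solve the quantum dynamics on and off resonance. No Born or Markov approximation is made. All proofs are in the Supplemental Material.

We consider $N_0$ atoms, initially in the ground state, with Hamiltonian ($\hbar=1$)

$$
H=\sum_j\Big(\frac{\Omega}{2}\sigma^x_j-\delta n_j\Big)+\sum_{i<j}V_{ij}n_in_j , \tag{1}
$$

where $n_j$ projects on the Rydberg state. The $V_{ij}$ are independent and are drawn anew for each shot. With probability $p=1-q<1$ a coupling is infinite, so that the pair cannot be doubly excited. Otherwise it is Lorentzian, with centre $w$ and half-width $\kappa\ge0$. This is the distribution generated by a $1/r^3$ interaction in three dimensions [14]. We write $P_N(t)$ for the averaged counting distribution and $G=\Omega\sqrt{N_0}$ for the collective Rabi frequency.

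Our first result is a reduction to states $|k,m\rangle$ with $N=k+m$. Here $m$ excitations are frozen, and $k$ are shared in a symmetric Dicke state of the other atoms. With $a|k,m\rangle=\sqrt k\,|k-1,m\rangle$, define

$$
\begin{aligned}
H_D&=-\delta N+\frac w2N(N-1)+\frac\Omega2\Big[a^\dagger\sqrt{(N_0-N)q^N}+\text{h.c.}\Big],\\
L_1|k,m\rangle&=\sqrt{2\kappa km}\;|k-1,m+1\rangle,\\
L_2|k,m\rangle&=\sqrt{\kappa k(k-1)}\;|k-2,m+2\rangle .
\end{aligned} \tag{2}
$$

Let $P^D_N$ be the distribution of $N$ obtained from $|0,0\rangle$ under

$$
\dot\rho=-i[H_D,\rho]+\sum_{l=1,2}\Big(L_l\rho L_l^\dagger-\tfrac12\{L_l^\dagger L_l,\rho\}\Big). \tag{3}
$$

Then, for all parameters and times,

$$
\frac12\sum_N\big|P_N-P_N^D\big|\le\frac{\sqrt{N_0}\,\Omega^2t^2}{8}=\frac{G^2t^2}{8\sqrt{N_0}} . \tag{4}
$$

Equation (3) therefore becomes exact as $N_0\to\infty$ at fixed $G$, and the same holds for every moment. For the detuning scan of Ref. [2], taking $N_0=5\times10^4$, $\Omega/2\pi=40$ kHz and $t=0.3\,\mu$s, the bound is $0.16$.

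Some ingredients have precedents. Lorentzian single-particle disorder is known to average to exponential damping [15]. Broadening proportional to the Rydberg density has been used phenomenologically [16], and ladders of uniform superpositions of unblockaded configurations appear in Ref. [17]. Here the ladder and the damping are both derived from the driven many-body Hamiltonian.

We first solve the dipolar case, $p=0$ and $\kappa>0$. Times and detunings are measured in units of $\tau$ and $1/\tau$, where

$$
\tau=(\kappa G^2)^{-1/3},\qquad \epsilon=\kappa\tau,\qquad z=1+iw/\kappa .
$$

We let $N_0\to\infty$ and then take $\epsilon$ small, which is the regime of many excitations. Define $x$ and $\alpha$ by

$$
\dot x=-\mathrm{Im}\,\alpha,\qquad \dot\alpha=-\frac i2-\nu\alpha,\qquad \nu=zx-i\delta, \tag{5}
$$

with $x(0)=\alpha(0)=0$. For a pulse of length $t$, let $\lambda(s)$ and $\mu(s)$ solve the linear equations

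$$
\dot\lambda=\mathrm{Re}(z\alpha\mu),\qquad\dot\mu=\nu\mu-i\lambda,\qquad\lambda(t)=1,\quad\mu(t)=0. \tag{6}
$$

For every fixed $t>0$, $\delta$ and $z$, we find $\epsilon\langle N\rangle=x+O(\epsilon)$ and

$$
Q=\frac{\sigma^2(t)}{x(t)}-1+O(\sqrt\epsilon),\qquad
\sigma^2(t)=\frac{|\mu(0)|^2}4+\frac12\int_0^t(x+|\alpha|^2)|\mu|^2ds. \tag{7}
$$

The next three results concern the limit $\epsilon\to0$ of this expression.

For $\delta=w=0$ the equations can be integrated. Let $y$ be the Airy-type function with $\ddot y=ty/4$, $y(0)=1$, $\dot y(0)=0$. Then $x=2\dot y/y$ and

$$
Q(t)=-\frac{1}{x(t)y(t)^4}\int_0^tds\,y(s)^2\int_0^sds'\,y(s')^2\Big[3x\dot x+\frac53x^3-\ln y\Big](s') . \tag{8}
$$

The bracket is positive, so the statistics is sub-Poissonian for every pulse length. At short times $Q\simeq-t^3/15$.

For long pulses, at any $\delta$ and $w$,

$$
x\simeq\frac{\sqrt t}{|z|},\qquad \lim_{t\to\infty}Q=-\frac23 . \tag{9}
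$$

This limit is independent of the density, the drive and the interaction strength.

Far from resonance, the limit is reached only after a large super-Poissonian excursion. For all sufficiently large $|\delta|$, at the time when $x$ first reaches $|\delta|/(2|z|)$,

$$
Q\ge c\,\frac{|\delta|^3}{\ln|\delta|}, \tag{10}
$$

where $c>0$ depends only on $z$. For $w=0$ the whole distribution is even in $\delta$. Symmetric peaks of arbitrary height thus arise without laser noise. Equations (9) and (10) are exact counterparts of the limiting value and the peaks found numerically in Ref. [2].

We next solve the case of perfect blockade, $\kappa=w=0$, which is the quantum version of the model of Ref. [12]. We return to physical time and set $\epsilon=-\ln q$ and $g=G\sqrt\epsilon$. We again let $N_0\to\infty$ and then $\epsilon\to0$, at fixed $g$, $\delta$ and $t$. With $F(u)=-u(g^2e^{-u^2}+\delta^2)/4$, define

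$$
\begin{aligned}
\ddot u&=F(u), & u(0)&=0, & \dot u(0)&=g/2,\\
\ddot f&=F'(u)f, & f(0)&=1, & \dot f(0)&=-i\delta/2 .
\end{aligned} \tag{11}
$$

Then $\epsilon\langle N\rangle\to u^2$, and $Q\to|f|^2-1$ whenever $u\ne0$. For $\delta\neq0$ the mean oscillates. Near its $j$th return to zero, $Q$ is positive and proportional to $j^2$. On resonance,

$$
\int_0^ue^{v^2/2}dv=\frac{gt}2,\qquad Q=e^{-u^2}-1\simeq(1-p)^{\langle N\rangle}-1 . \tag{12}
$$

The Fano factor $1+Q$ is therefore exponentially small in $p\langle N\rangle$. Classical jamming at fixed atom number and large $pN_0$ gives only $1+Q\simeq1/(2p\langle N\rangle)$ [12]. Equation (12) also saturates the Mandelstam–Tamm inequality [18], $\mathrm{Var}\,N\ge(d\langle N\rangle/dt)^2/G^2$, which holds for any couplings because $\mathrm{Var}\,H=G^2/4$.

These results are proved for independent couplings. In a real cloud the couplings within a triangle of atoms are correlated, and we have not bounded the resulting corrections. The van der Waals interaction is covered only in the usual blockade approximation. We therefore do not claim a quantitative fit to the data of Ref. [2].

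In summary, we have derived a Dicke-state description with a controlled error and solved it in two many-excitation regimes. It gives both signs of $Q$, the dipolar limit $-2/3$, and the approach to $-1$ under perfect blockade. Natural next steps are to include geometric correlations and to solve Eq. (3) with $p$ and $\kappa$ both nonzero.

## Supplemental Material

Section I fixes the notation and bounds the moments of $N$. Section II proves the reduction (4) and then derives Eqs. (7)–(12). Section III relates the parameters to those of an atomic cloud.

## I. Set-up

A state is a family of amplitudes $\psi_S(V)$, where $S$ is the set of excited atoms and $V$ denotes the couplings. The amplitude vanishes when $S$ contains a blockaded pair. The squared norm is $\sum_S\mathbb E|\psi_S|^2$, where $\mathbb E$ averages over $V$, and $P_N=\sum_{|S|=N}\mathbb E|\psi_S|^2$. We write $H=H_0+H_++H_-$ for the diagonal, raising and lowering parts. The letters $C$ and $c$ denote positive constants that may change from line to line.

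In every evolution considered below, only the drive changes $N$, and its block from $N$ to $N+1$ has norm at most $(G/2)\sqrt{N+1}$. The probability current between these sectors is thus at most $G\sqrt{(N+1)P_NP_{N+1}}$ in modulus. For $M_j=\langle N(N-1)\cdots(N-j+1)\rangle$, the Cauchy–Schwarz inequality gives $\dot M_j\le jG\sqrt{M_{j-1}M_j}$. By induction,

$$
M_j\le(Gt/2)^{2j}. \tag{S1}
$$

This bound is uniform in $N_0$. Together with Eq. (4), it shows that the moments of $P_N$ and $P^D_N$ agree as $N_0\to\infty$ at fixed $G$ and $t$.

## II. Theory

### A. Couplings among the excited atoms

Let $\Pi$ replace each $\psi_S$ by its conditional expectation given the couplings inside $S$. It is an orthogonal projector that commutes with $H_0$ and $N$. Its range is invariant under $H_+$.

The lowering part is $(H_-\psi)_S=(\Omega/2)\sum_{j\notin S}\psi_{S\cup j}$. Suppose that $\psi=\Pi\psi$, and condition on the couplings inside $S$. The term $\psi_{S\cup j}$ then depends only on $\{V_{ij}:i\in S\}$, so different terms are independent and their variances add:

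$$
\|(1-\Pi)H_-\psi\|^2\le\frac{\Omega^2}4\sum_S\sum_{j\notin S}\mathbb E|\psi_{S\cup j}|^2=\frac{\Omega^2}4\langle N\rangle .
$$

Let $\psi^\Pi(t)$ evolve from the ground state under $\Pi H\Pi$. Duhamel's formula and Eq. (S1) give

$$
\|\psi(t)-\psi^\Pi(t)\|\le\int_0^t\frac\Omega2\,\frac{Gs}2\,ds=\frac{\Omega Gt^2}8 . \tag{S2}
$$

The distance between two unit vectors bounds the total variation distance of any measurement on them. To prove Eq. (4), it remains to show that the counting distribution of $\psi^\Pi$ is exactly $P_N^D$.

### B. Bath of non-symmetric states

A set of size $N$ is free of blockaded pairs with probability $q^{N(N-1)/2}$. Multiply $\psi_S$ by the square root of this probability and regard it as a function of the finite couplings. This maps the range of $\Pi$ unitarily onto a space with one factor $L^2(\text{Lorentzian})$ for each pair, or bond, in $S$.

Let $e_0$ be the constant function $1$ on a bond. Exciting an atom now has amplitude $(\Omega/2)q^{N/2}$ and creates its bonds in the state $e_0$. De-excitation is the adjoint operation, and projects those bonds on $e_0$.

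Since the drive is bounded, the Trotter formula allows us to alternate drive and diagonal steps of length $h$ and then let $h\to0$. A diagonal step applies $U=e^{-ihV}$ to each bond. For the Lorentzian distribution,

$$
\langle e_0,U^ne_0\rangle=\chi^n\quad(n\ge0),\qquad\chi=e^{-(\kappa+iw)h}.
$$

If $\kappa=0$, the bond stays in $e_0$. Otherwise we use the standard unitary dilation of a contraction [19], defining unit vectors $e_n$ by

$$
Ue_0=\chi e_0+\sqrt{1-|\chi|^2}\,e_1,\qquad Ue_n=e_{n+1}\quad(n\ge1).
$$

For $n\ge1$ we have $\langle e_0,e_n\rangle\propto\chi^n-\chi\,\chi^{n-1}=0$. For $n\ge2$ we have $\langle e_1,e_n\rangle\propto\langle e_0,e_{n-1}\rangle-\bar\chi\langle e_0,e_n\rangle=0$. Unitarity of $U$ then shows that all the $e_n$ are orthonormal.

Call a bond *marked* when it leaves $e_0$. The drive cannot de-excite either atom of a marked bond, and these are the frozen atoms. The index of a marked bond advances at every later step, so it records when the marking occurred. Different marking histories are therefore orthogonal, and their probabilities add.

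For a given history with $m$ frozen atoms, every operator applied is symmetric in the remaining $M=N_0-m$ atoms. Their state is thus a superposition of the Dicke states $|k,m\rangle$. Let $\rho$ be the sum of the corresponding unnormalised projectors over all histories. Since $1-|\chi|^2=2\kappa h+O(h^2)$, one step acts on $\rho$ as follows.

- The drive has matrix element $(\Omega/2)\sqrt{(k+1)(M-k)q^N}$, as in $H_D$.
- An unmarked bond between two frozen atoms contributes the scalar $\chi$ or $\sqrt{1-|\chi|^2}$. The squared moduli sum to one, so $\rho$ is unchanged.
- If no other bond is marked, the amplitude is multiplied by $e^{i\delta Nh}\chi^{km+k(k-1)/2}$. Up to a phase depending only on $m$, this is generated by the diagonal part of $H_D-\frac i2\sum_lL_l^\dagger L_l$.
- There are $Mm$ bonds between an unfrozen and a frozen atom. Marking one sends $|k,m\rangle$ to $\sqrt{2\kappa hk/M}\,|k-1,m+1\rangle$ at leading order. Their total contribution is $hL_1\rho L_1^\dagger$.
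- There are $M(M-1)/2$ bonds between unfrozen atoms. Marking one gives $\sqrt{2\kappa hk(k-1)/[M(M-1)]}\,|k-2,m+2\rangle$ at leading order. Their total contribution is $hL_2\rho L_2^\dagger$.

Multiple markings of the last two kinds contribute $O(h^2)$. Each step is thus the same finite-dimensional linear map, equal to the identity plus $h$ times the generator of Eq. (3), up to $O(h^2)$. Letting $h\to0$ proves Eq. (4).

Complex conjugation of Eq. (3), followed by conjugation with $(-1)^N$, reverses the signs of $\delta$ and $w$. The same operation on Eq. (1) reverses $\delta$ and $V$. This gives the symmetry in $\delta$ for $w=0$.

### C. Fluctuations for dipolar couplings

Set $p=0$, use the time unit $\tau$, and take $\epsilon\le1$. By Eq. (S1), replacing $\sqrt{1-N/N_0}$ by $1$ changes each moment equation by a term that vanishes as $N_0\to\infty$. We omit these terms.

The operators $X=\epsilon N$ and $A=\sqrt\epsilon\,a$ obey $[A,A^\dagger]=\epsilon$ and $[A,X]=\epsilon A$. The Heisenberg generator $\mathcal L$ of Eq. (3) satisfies

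$$
\mathcal LX=\tfrac i2(A-A^\dagger),\qquad \mathcal LA=-\tfrac i2+(i\delta-zX)A,
$$

$$
\mathcal L(OO')=(\mathcal LO)O'+O\,\mathcal LO'+\sum_l[L_l^\dagger,O][O',L_l].
$$

Both jump operators commute with $X$ and $A$. Among $X$, $A$ and $A^\dagger$, the only correction to the product rule is therefore

$$
\sum_l[L_l^\dagger,A][A^\dagger,L_l]=2\epsilon(X+A^\dagger A). \tag{S3}
$$

By Eq. (5), the frozen density $x_f=x-|\alpha|^2$ obeys

$$
\dot x_f=2x|\alpha|^2=2(x_f+|\alpha|^2)|\alpha|^2 . \tag{S4}
$$

Hence $x_f$ is nondecreasing and is positive for $t>0$. Moreover $d|\alpha|^2/dt\le|\alpha|-2|\alpha|^4$, so $|\alpha|\le1$ and the solution exists for all times.

Let $\xi=X-x$, $b=A-\alpha$ and $D=\partial_t+\mathcal L$. Then

$$
D\xi=\tfrac i2(b-b^\dagger),\qquad Db=(i\delta-zX)b-z\alpha\xi=-\nu b-z\alpha\xi-z\xi b . \tag{S5}
$$

Define $\mathcal E=\langle\xi^4\rangle+\langle b^{\dagger2}b^2\rangle+\epsilon^2$. We claim that any product of four factors from $\{\xi,b,b^\dagger,\sqrt\epsilon\}$ has expectation at most $C\mathcal E$ in modulus. By Cauchy–Schwarz, it suffices to show $\|O\|^2\equiv\langle O^\dagger O\rangle\le C\mathcal E$ for products $O$ of two factors. This holds for $\xi^2$ and $b^2$ by definition. It follows for $b^\dagger b$, and then for $b\xi$, from

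$$
\|b^\dagger b\|^2=\|b^2\|^2+\epsilon\langle b^\dagger b\rangle,\qquad
\|b\xi\|^2=\langle\xi^2b^\dagger b\rangle+\epsilon\langle\xi(\alpha b^\dagger-\bar\alpha b)\rangle .
$$

The other cases follow from $\langle\xi^2\rangle,\langle b^\dagger b\rangle\le C\sqrt{\mathcal E}$ and the commutators $[b,b^\dagger]=\epsilon$ and $[b,\xi]=\epsilon(b+\alpha)$.

Now $D\xi^4$ is a sum of such fourfold products, and

$$
D(b^{\dagger2}b^2)=-4b^{\dagger2}Xb^2-\Big\{z\,b^{\dagger2}\big[\epsilon(b+\alpha)b+\alpha(\xi b+b\xi)\big]+\text{h.c.}\Big\}.
$$

The first term is nonpositive because $X\ge0$. Hence $\dot{\mathcal E}\le C\mathcal E$. Since $\mathcal E(0)=\epsilon^2$, a product of $j\le4$ fluctuation operators has expectation $O(\epsilon^{j/2})$ on any fixed time interval.

Finally, put $Y(s)=\lambda\xi+\frac12(\mu b+\bar\mu b^\dagger)$, so that $Y(t)=\xi$. Equation (6) cancels all the linear terms of Eq. (S5), leaving $DY=-\frac12(z\mu\xi b+\text{h.c.})$. Since $\langle Y(0)\rangle=0$, we get $\langle\xi\rangle=O(\epsilon)$. Equation (S3) gives

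$$
\frac d{ds}\langle Y^2\rangle=\frac\epsilon2(x+|\alpha|^2)|\mu|^2+O(\epsilon^{3/2}),\qquad\langle Y(0)^2\rangle=\frac\epsilon4|\mu(0)|^2 .
$$

Thus $\mathrm{Var}\,X=\epsilon\sigma^2+O(\epsilon^{3/2})$, which proves Eq. (7).

### D. Resonant excitation

For $\delta=w=0$ we have $\alpha=-i\dot x$ and $\ddot x+x\dot x=1/2$. Integration gives $\dot x+x^2/2=t/2$, whose solution is $x=2\dot y/y$. Since $d(y^2\dot x)/dt=y^2/2$, we have $\dot x>0$ for $t>0$.

Equation (6) is solved by $\mu=iR$ and $\lambda=xR-\dot R$, with $R(s)=y(t)^{-2}\int_s^ty^2$. Write

$$
\mathcal G[\phi]=y(t)^{-4}\int_0^tds\,y(s)^2\int_0^sds'\,y(s')^2\phi(s').
$$

Integration by parts in Eq. (7) gives $\sigma^2=\mathcal G[B]$, where $B(s)=\frac12+\int_0^s(x+\dot x^2)$. The identities

$$
\frac d{dt}(y^4x)=y^4(\dot x+2x^2),\qquad\frac d{dt}\big[y^2(\dot x+2x^2)\big]=y^2\big(\tfrac12+4x\dot x+2x^3\big)
$$

give $x=\mathcal G[\frac12+4x\dot x+2x^3]$. Differentiation also verifies

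$$
x\dot x+\frac{x^3}3=\int_0^t\Big(\dot x^2+\frac x2\Big),\qquad\ln y=\int_0^t\frac x2 .
$$

Hence $B=\frac12+x\dot x+x^3/3+\ln y$, and subtraction yields Eq. (8). The same identities give $\ln y\le x\dot x+x^3/3$, so the bracket in Eq. (8) is positive.

The short-time limit can be checked independently from Eq. (1). At lowest order in $\Omega$, the interaction multiplies a pair amplitude by $\int_0^12(1-s)e^{-iVts}ds$. Its mean squared modulus is $1-4\kappa t/15+\cdots$. With $\langle N\rangle\simeq G^2t^2/4$, this gives $Q\simeq-\kappa G^2t^3/15$ in physical units, in agreement with Eq. (8).

### E. Long pulses

First, $x\to\infty$. Otherwise $x_f$ and $x$ would be bounded, and Eq. (S4) would give $\int_0^\infty|\alpha|^4<\infty$. With $\dot\alpha$ bounded, this forces $\alpha\to0$. Equation (5) would then give $\dot\alpha\to-i/2$, a contradiction.

Where $\nu\ne0$, define $\beta=\alpha+i/(2\nu)$ and $\Gamma=x/(2|\nu|^2)$. Then

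$$
\dot\alpha=-\nu\beta,\qquad\dot x=\Gamma-\mathrm{Im}\,\beta,\qquad\frac{d|\beta|}{dt}\le-x|\beta|+\frac{|z||\dot x|}{2|\nu|^2}. \tag{S6}
$$

For large $x$, $|\nu|$ is comparable to $x$, and $|\dot x|\le1$. The quantity $\eta=x^4|\beta|$ then obeys $\dot\eta\le-x\eta/2+Cx$, so it is bounded. Consequently $\dot\alpha=O(x^{-3})$ and $\dot x\simeq1/(2|z|^2x)$, which gives $x^2\simeq t/|z|^2$.

Equations (5) and (6) imply

$$
\lambda\dot x+\mathrm{Re}(\mu\dot\alpha)=\dot x(t),\qquad\mu(s)=i\int_s^te^{-\int_s^{s'}\nu}\lambda(s')\,ds' . \tag{S7}
$$

The first identity holds because its left side has zero derivative.

Put $\hat\mu=\mu/\dot x(t)$ and $\ell=\lambda\dot x/\dot x(t)=1-\mathrm{Re}(\hat\mu\dot\alpha)$. Beyond a large fixed time $s_0$ we have $1/\dot x\le Cx$. Since $\mathrm{Re}\,\nu=x$, Eq. (S7) gives $|\hat\mu(s)|\le C\sup_{[s,t]}|\ell|$. Because $\dot\alpha=O(x^{-3})$, it follows that $\hat\mu$ is bounded and $\ell=1+O(x^{-3})$ for $s\ge s_0$, uniformly in $t$. Using $\ell/(\nu\dot x)\to2\bar z$, we obtain

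$$
\hat\mu(s)=2i\bar z\Big(1-e^{-\int_s^t\nu}\Big)+o(1)\qquad(s\to\infty),
$$

uniformly in $t\ge s$. On $[0,s_0]$, $\hat\mu$ is bounded by linearity of Eq. (6). Since $\int_0^tx\,e^{-\int_s^tx}ds\le1$, Eq. (7) becomes

$$
\sigma^2\simeq2|z|^2\dot x(t)^2\int_0^tx\,ds\simeq\frac{2|z|^2}{4|z|^4x^2}\cdot\frac{2|z|^2x^3}3=\frac x3 .
$$

This proves Eq. (9).

### F. Large detuning

Let $\Delta=|\delta|$ be large, and let $t$ be the first time at which $x=\Delta/(2|z|)$. On $[0,t]$ we have $\Delta/2\le|\nu|\le3\Delta/2$ and $|\alpha-\beta|\le1/\Delta$. Constants in this subsection depend only on $z$.

Insert $x\ge|\alpha|^2$ and $|\dot x|\le|\alpha|$ into Eq. (S6). This shows that $|\beta|$ decreases whenever it exceeds $C/\Delta$. Since $|\beta(0)|=1/(2\Delta)$, we get $|\alpha|,|\beta|\le C/\Delta$. Hence $x-x_f\le C/\Delta^2$ and $\dot x_f\le Cx/\Delta^2$.

Next use $|\dot x|\le2x/\Delta^2+|\beta|$. Once $x_f$ exceeds a sufficiently large multiple of $\Delta^{-2}$, Eq. (S6) gives $d|\beta|/dt\le-x(|\beta|/2-C\Delta^{-4})$. Integrating with $x\ge c\Delta^2\dot x_f$ yields

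$$
|\beta|\le C\Delta^{-4}+C\Delta^{-1}e^{-c\Delta^2x_f}.
$$

Choose $x_1=C_1\Delta^{-2}\ln\Delta$ with $C_1$ large. From the time $x$ reaches $x_1$ until $t$, we have $|\beta|\le C\Delta^{-4}\ll\Gamma$. In this range,

$$
cx/\Delta^2\le\dot x\le Cx/\Delta^2,\qquad|\dot\alpha|\le\Delta\dot x .
$$

Let $I$ be the interval on which $x$ grows from $x_1$ to $2x_1$. Its length is comparable to $\Delta^2$. On $I$, Eq. (S7) gives $\lambda\ge c\Delta/x_1-\Delta|\mu|$. Let $\theta$ be the tent function of height one on $I$. From $i\lambda=\nu\mu-\dot\mu$,

$$
\Big|\int_I\theta\lambda\Big|=\Big|\int_I(\theta\nu+\dot\theta)\mu\Big|\le C\Delta\int_I|\mu| .
$$

The last two estimates imply $\int_I|\mu|\ge c\Delta^2/x_1$. By Cauchy–Schwarz,

$$
\sigma^2\ge\frac{x_1}{2|I|}\Big(\int_I|\mu|\Big)^2\ge\frac{c\Delta^4}{\ln\Delta}.
$$

Division by $x(t)=\Delta/(2|z|)$ proves Eq. (10).

### G. Perfect blockade

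For $\kappa=w=0$ no atom freezes, and we write $|N\rangle=|N,0\rangle$. With $K=a^\dagger\sqrt{(N_0-N)q^N}$, two commutations with $H_D$ give the Heisenberg equation

$$
\ddot N=\frac{\Omega^2}2[K^\dagger,K]-\delta(H_D+\delta N).
$$

As $N_0\to\infty$, the operator $[K^\dagger,K]/N_0$ approaches $q^N[1-(e^\epsilon-1)N]$ uniformly in $N$. For $X=\epsilon N$ we therefore have, with a remainder bounded in operator norm,

$$
\ddot X=\Phi(X)-\delta\epsilon H_D+O(\epsilon),\qquad\Phi(x)=\frac{g^2}2(1-x)e^{-x}-\delta^2x . \tag{S8}
$$

Both $\Phi'$ and $\Phi''$ are bounded for $x\ge0$. Equation (11) has the first integral $4\dot u^2=g^2e^{-u^2}-\delta^2u^2$, from which $x=u^2$ satisfies $\ddot x=\Phi(x)$.

Let $\xi=X(t)-x(t)$ and apply Eq. (S8) to $|1\rangle$. The initial data and $\epsilon H_D|1\rangle$ are $O(\sqrt\epsilon)$. The spectral theorem gives $\|[\Phi(X)-\Phi(x)]|1\rangle\|\le C\|\xi|1\rangle\|$. Gronwall's inequality then yields $\xi|1\rangle=O(\sqrt\epsilon)$.

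On the ground state, $\epsilon H_D|0\rangle=\frac g2\sqrt\epsilon\,|1\rangle$ and $\dot X(0)|0\rangle=-\frac{ig}2\sqrt\epsilon\,|1\rangle$. Define $\zeta$ by

$$
\ddot\zeta=\Phi'(x)\zeta-\frac{g\delta}2,\qquad\zeta(0)=0,\quad\dot\zeta(0)=-\frac{ig}2 .
$$

Write $\Phi(X)-\Phi(x)=[\Phi'(x)+r]\xi$, where $r$ is a function of $X$ with $|r|\le C\min(1,|\xi|)$. The vector $d=\xi|0\rangle-\sqrt\epsilon\,\zeta|1\rangle$ has zero initial data and obeys

$$
\ddot d=[\Phi'(x)+r]d+\sqrt\epsilon\,\zeta\,r|1\rangle+O(\epsilon).
$$

Since $r|1\rangle=O(\sqrt\epsilon)$, Gronwall's inequality gives $d=O(\epsilon)$. Hence $\langle X\rangle=u^2+O(\epsilon)$ and $\mathrm{Var}\,X=\epsilon|\zeta|^2+O(\epsilon^{3/2})$.

The identity $\Phi'(u^2)=3F(u)/u+F'(u)$ and the constant Wronskian $\dot u\dot f-\ddot uf=-ig\delta/4$ show that $\zeta=-iuf$. This proves $Q\to|f|^2-1$. On resonance $f=2\dot u/g=e^{-u^2/2}$, which gives Eq. (12).

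For $\delta\ne0$, $u$ oscillates with some amplitude $u_*$ and half-period

$$
T=2\int_0^1ds\Big[\frac12\int_s^1s'\big(g^2e^{-u_*^2s'^2}+\delta^2\big)ds'\Big]^{-1/2}.
$$

Regard $u$ and $T$ as functions of the initial velocity $v$, with $F$ fixed. The formula gives $dT/du_*>0$, and hence $T'(v)>0$. At $v=g/2$ we have $f=2\dot u/g-(i\delta/2)\partial_vu$. Differentiating $u(jT(v),v)=0$ then gives

$$
|f(jT)|^2-1=\big(jg\delta\,T'/4\big)^2>0 .
$$

This is the value approached by the limiting $Q$ at the $j$th return.

## III. Interaction parameters

For $V=C_3(\vartheta)/r^3$ in a homogeneous cloud of large volume $\mathcal V$,

$$
\mathcal V\,\mathbb E[1-\cos Vs]\to\int d^3r\Big[1-\cos\frac{C_3s}{r^3}\Big]=\frac{2\pi^2}3\overline{|C_3|}\,|s| ,
$$

where the bar denotes an angular average. This matches the Lorentzian at leading order in $1/\mathcal V$, with $\kappa=2\pi^2\overline{|C_3|}/(3\mathcal V)$ [14]. At atomic density $n$ we get $\tau^{-3}=(2\pi^2/3)\overline{|C_3|}\,n\Omega^2$ and $\epsilon\propto1/\mathcal V$. The centre $w$ depends on the angular pattern and the shape of the cloud, so we have left it arbitrary.

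For a van der Waals potential the same integral scales as $|s|^{1/2}$. Equation (S2) still holds, since it uses only independence, but the exponential decay used in Sec. II B does not. In the blockade approximation, $p$ is the ratio of the blockade volume to $\mathcal V$.

Through order $\Omega^4$, each term of $P_N$ involves at most two atoms and depends only on the distribution of a single coupling. For a given pair distribution, the assumption of independence therefore first matters at order $\Omega^6$.
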